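\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\SLC}{\mathcal{SLC}}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\imaginary}{Im}
\DeclareMathOperator{\vol}{vol}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ntn}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

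\begin{document}
\title[Geodesics from a single elliptic system]{Geodesics of positive Lagrangians from a single elliptic system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Solomon and Yuval proved that a geodesic between positive Lagrangian spheres meeting transversally at two points persists when an endpoint is perturbed. We give a short proof of this theorem, including uniqueness and continuous dependence, and of their correspondence between geodesics and families of special Lagrangian cylinders.

We keep the endpoints fixed and let the symplectic form and the holomorphic volume form vary. All the cylinders, together with their limits at the intersection points, then solve one first order elliptic system with a parameter in a closed interval. No symplectic normal form, manifold of Lagrangians, or gluing is needed.
\end{abstract}

\maketitle
\tableofcontents

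\section{Introduction}
\subsection{Overview}
Throughout, $(X,\omega,J,\Omega)$ is a \emph{Calabi-Yau manifold}, by which we mean a K\"ahler manifold of complex dimension $n$ together with a nowhere zero holomorphic $n$-form. We put $g=\omega(\cdot,J\cdot)$ and $\beta=\real\Omega$. A Lagrangian subspace or submanifold is \emph{positive} when $\beta$ restricts to a volume form on it, and \emph{imaginary special} when $\beta$ restricts to zero. We orient it by $\beta$ in the first case and by $\imaginary\Omega$ in the second.

Solomon~\cite{Sol13,Sol14} introduced a Riemannian metric of non-positive curvature on a Hamiltonian isotopy class of positive Lagrangians. Its geodesics solve a degenerate elliptic equation~\cite{RS}, and examples with $O(n)$ symmetry were found in~\cite{SY17}. Solomon and Yuval~\cite{SY} discovered that the level sets of the Hamiltonian of a geodesic sweep out imaginary special Lagrangian cylinders. By deforming these cylinders, they proved that geodesics of spheres survive perturbations of the endpoints. An analogous result for the complex Monge-Amp\`ere equation is due to Donaldson~\cite{Don}. The cylinders have been studied further in~\cite{KS,Pid,SYweb}.

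The proof in~\cite{SY} keeps $\omega$ fixed and describes Lagrangians by potentials. It requires a Weinstein neighborhood theorem for immersed Lagrangians with boundary, and a Fr\'echet manifold of such Lagrangians. Short intervals of cylinders are deformed by one implicit function argument, and the cylinders near an intersection point by another. The intervals are glued by means of parameterizations adapted to harmonic functions. The passage to and from geodesics uses relative flux and a tensor calculus at cone points.

Two observations allow us to omit these constructions. First, it is better to let $\omega$ vary. A general Hamiltonian perturbation of one sphere changes the area of a strip bounded by the two spheres. Thus no symplectomorphism near the identity carries the old pair to the new one. A diffeomorphism doing so is easy to write down, and it serves for all the cylinders at once. We therefore solve the Lagrangian condition as part of the equation, as McLean did~\cite{McL}. Second, if a family of maps $F_s$, $s\in[0,1]$, collapses to a point at $s=0$ and $s=1$, then the pull-back of a $k$-form is divisible by $(s(1-s))^k$. After this division, the equation for the cylinders is smooth and has invertible linearization on the whole closed interval. Its solution is a single parameterized family, and one ordinary differential equation turns this family into a geodesic.

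\subsection{Statement of results}
We assume $n\ge2$ and write
\[
N=S^{n-1},\qquad Z=N\times[0,1],\qquad N_i=N\times\{i\}\subset Z,\quad i=0,1.
\]
Let $\Lambda_0,\Lambda_1\subset X$ be smoothly embedded positive Lagrangian spheres. A \emph{cylinder} between them is a smooth immersion $f:Z\to X$ that embeds $N_i$ in $\Lambda_i$ and satisfies $f^*\omega=0$ and $f^*\beta=0$. Two cylinders are equivalent if they differ by a diffeomorphism of $Z$ preserving each $N_i$. The classes $[f]$ form a space $\SLC(\Lambda_0,\Lambda_1)$, with the quotient of the $C^\infty$ topology.

As in~\cite{SY}, a geodesic may consist of immersed Lagrangians with finitely many cone points; see Definition~\ref{def:geodesic}. Its \emph{cylindrical transform} is the set of cylinders swept out by the regular level sets of its Hamiltonian. Regular components of $\SLC(\Lambda_0,\Lambda_1)$ are described in Definition~\ref{def:regular}. The first result is~\cite[Theorem~1.5]{SY}.

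\begin{thm}\label{thm:correspondence}
Suppose $\Lambda_0\cap\Lambda_1$ consists of two transverse points. Then the cylindrical transform is a bijection from the geodesics joining $\Lambda_0$ to $\Lambda_1$ onto the regular connected components of $\SLC(\Lambda_0,\Lambda_1)$.
\end{thm}

Now fix a Hamiltonian isotopy class $\cO$ of smoothly embedded positive Lagrangian spheres. Write $\mathfrak G_\cO$ for the set of geodesics whose endpoints belong to $\cO$ and meet transversally at exactly two points. Its weak and strong $C^{1,\alpha}$ topologies are recalled in Definition~\ref{def:topologies}. The main result is~\cite[Theorem~1.6]{SY}.

\begin{thm}\label{thm:perturbation}
Fix $\alpha\in(0,1)$ and a geodesic in $\mathfrak G_\cO$ from $\Lambda_0$ to $\Lambda_1$. This geodesic has a weak $C^{1,\alpha}$-open neighborhood $\cX\subset\mathfrak G_\cO$, and $\Lambda_1$ has a $C^{2,\alpha}$-open neighborhood $\cY\subset\cO$, such that for each $\Lambda\in\cY$ exactly one geodesic in $\cX$ joins $\Lambda_0$ to $\Lambda$. The resulting map $\cY\to\cX$ is continuous from the $C^{2,\alpha}$ topology to the strong $C^{1,\alpha}$ topology.
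\end{thm}

\begin{rem}
We make two conventions explicit. The hypothesis $n\ge2$ is implicit in~\cite{SY}: for $n=1$ the two arcs of a cylinder move independently, so there are no regular components. Also, in the strong topology the constant maps at the two ends of a family must be counted among its cylinders. Remark~\ref{rem:constants} shows that the continuity assertion is false otherwise.
\end{rem}

The method also applies to deformations of the ambient structure.

\begin{cor}\label{cor:ambient}
In the setting of Theorem~\ref{thm:perturbation}, let $(\omega',J',\Omega')$ be a Calabi-Yau structure on $X$ for which $\Lambda_0$ and $\Lambda_1$ are Lagrangian. If $(\omega',\Omega')$ is sufficiently $C^{1,\alpha}$-close to $(\omega,\Omega)$, then a geodesic for the new structure joins $\Lambda_0$ to $\Lambda_1$.
\end{cor}

\subsection{Outline}
Section~\ref{sec:background} contains linear algebra and the two classical elliptic results that we quote. Section~\ref{sec:cones} introduces a rescaled differential and defines geodesics. Section~\ref{sec:relation} passes between geodesics and regular families of cylinders. Section~\ref{sec:deformation} deforms regular families and proves Theorem~\ref{thm:correspondence} and Corollary~\ref{cor:ambient}. Section~\ref{sec:proof} proves Theorem~\ref{thm:perturbation}. No result of~\cite{SY} is assumed.

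\subsection{Acknowledgments}
Both theorems and the idea of deforming cylinders belong to Solomon and Yuval~\cite{SY}. So do the rescaling at the intersection points and the use of an exponential map that varies along the cylinder. Lemma~\ref{lem:linear}, Proposition~\ref{prop:forward} and Lemma~\ref{lem:determined} condense computations of theirs, and Proposition~\ref{prop:backward} is a direct version of their inverse transform. McLean's first order system was adapted to manifolds with boundary by Butscher~\cite{But}; for Lagrangian boundary conditions see also~\cite{Pid}. Its use with a varying ambient structure is standard for closed submanifolds~\cite[Chapter~8]{Joy}. The rescaled differential is modeled on Melrose's $b$-tangent bundle~\cite{Mel}, and smoothness of solutions is proved by Angenent's parameter trick~\cite{Ang}.

\section{Background}\label{sec:background}
This section collects the linear facts used later, first on a tangent space of $X$ and then on $Z$.

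\subsection{Lagrangian subspaces}
An orthonormal basis of a Lagrangian subspace $P\subset T_xX$ is a unitary basis of $T_xX$. Hence there is a smooth positive function $\rho$ on $X$ such that $\Omega|_P$ is $\rho(x)\vol_P$ times a complex number of modulus one~\cite{HL}.

\begin{lemma}\label{lem:linear}
Let $P\subset T_xX$ be Lagrangian and let $w\in T_xX$.
\begin{enumerate}[(a)]
\item\label{it:zero} If $P$ is positive and both $i_w\omega$ and $i_w\beta$ vanish on $P$, then $w=0$.
\item\label{it:star} If $P$ is imaginary special, then $i_w\beta|_P=\rho*(i_w\omega|_P)$.
\item\label{it:line} Let $K\subset T_xX$ be isotropic of dimension $n-1$, with symplectic orthogonal $K^\omega$. The kernel of $\beta|_{K^\omega}$ is a line $\ell$ perpendicular to $K$. The hyperplanes of $K^\omega$ containing $K$ are Lagrangian, and all are positive except $K\oplus\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
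In~\ref{it:zero}, the first condition puts $w$ in $P$, where $\beta$ is a volume form. In~\ref{it:star}, both sides vanish for $w\in P$, and both equal $-\rho\,i_v\vol_P$ for $w=Jv$ with $v\in P$. In~\ref{it:line}, we have $K^\omega=K\oplus H$, where $H$ is the complex line perpendicular to $K\oplus JK$. Since $\Omega$ is complex multilinear, $\Omega|_{K\oplus H}=\vol_K\wedge\lambda$ for a complex linear isomorphism $\lambda:H\to\C$. The claims follow with $\ell=\ker\real\lambda\subset H$.
\end{proof}

\subsection{A linear boundary value problem}
\begin{ntn}
Fix $\alpha\in(0,1)$. Points of $Z$ are written $z=(p,t)$. Let $\cA$ be the space of $C^{1,\alpha}$ one-forms on $Z$ whose pull-back to $\partial Z$ is zero. Let $\cB$ be the space of $C^\alpha$ two-forms $b$ such that $\int_Zb\wedge\mu=0$ for every smooth closed $(n-2)$-form $\mu$ on $Z$. Let $\cC$ be the space of $C^\alpha$ forms of degree $n$. These are Banach spaces, and we choose norms invariant under rotations of $N$. For $a\in\cA$, let $m(a)$ be the average over $p\in N$ of $\int_0^1a(\partial_t)\,dt$.
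\end{ntn}

If $a\in\cA$ is closed, then
\begin{equation}\label{eq:primitive}
a=du,\qquad u|_{N_0}=0,\qquad u|_{N_1}=m(a),
\end{equation}
where $u=\int_0^ta(\partial_t)\,dt$. Here we use that $N$ is connected.

Identify $Z$ with the smooth domain $\{1\le|x|\le2\}\subset\R^n$. We quote two classical results.
\begin{enumerate}
\item[(P)] \emph{The Poincar\'e lemma in H\"older spaces}: $d\cA=\cB$. See~\cite[Theorem~7.2]{CDK}, with $C^{0,\alpha}$ data and zero boundary values. The conditions there are that $b$ be weakly closed with zero pull-back to the boundary, and orthogonal to certain harmonic fields. They follow by taking $\mu$ exact, or Hodge dual to a harmonic field.
\item[(D)] \emph{The Dirichlet problem}: for a smooth metric and a smooth function $\rho>0$ on $Z$, the map $u\mapsto d(\rho*du)$ is a bijection from the $C^{2,\alpha}$ functions vanishing on $\partial Z$ onto $\cC$. See~\cite[Theorem~6.14]{GT}.
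\end{enumerate}

\begin{lemma}\label{lem:iso}
For a smooth metric and a smooth function $\rho>0$ on $Z$, the operator
\[
\cA\to\cB\oplus\cC\oplus\R,\qquad a\mapsto\big(da,\;d(\rho*a),\;m(a)\big),
\]
is an isomorphism.
\end{lemma}

\begin{proof}
By (P), and since $m(dt)=1$, the first and third components can be prescribed. By~\eqref{eq:primitive}, they determine $a$ up to adding $du$ with $u\in C^{2,\alpha}$ vanishing on $\partial Z$. By (D), exactly one $u$ gives a prescribed second component.
\end{proof}

\section{Cone points}\label{sec:cones}
The same notion of rescaled differential describes a cone point of a Lagrangian and a family of cylinders shrinking to a point. We introduce it and then define geodesics.

\subsection{Pinched maps}
Let $I=[0,1]$, with coordinate $s$, and put $r=s(1-s)$.

\begin{dfn}
Let $M$ be a compact manifold, possibly with corners. A smooth map $F:M\times I\to X$ is \emph{pinched} if $F_s=F(\cdot,s)$ is constant for $s=0$ and $s=1$. Then $dF_s$ is divisible by $r$, so
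\[
DF:TM\oplus\R\to TX,\qquad DF(v,c)=r^{-1}dF_s(v)+c\,\partial_sF,
\]
extends smoothly over $M\times I$. We abbreviate $DF(v)=DF(v,0)$. We call $F$ \emph{non-degenerate} if $DF$ is injective at every point. The same terms apply to maps on $M\times[0,\epsilon)$, with $s$ in place of $r$.
\end{dfn}

For a $k$-form $\eta$ on $X$, the form $r^{-k}F_s^*\eta$ is the pull-back of $\eta$ by $DF|_{TM}$. It is therefore smooth up to $s=0,1$.

The map $r\,DF$ evaluates $dF$ on the vector fields $v+cr\partial_s$, which are precisely those tangent to $\{r=0\}$. A diffeomorphism of the domain preserving $\{r=0\}$ preserves this class of vector fields and multiplies $r$ by a positive function. So non-degeneracy and the image of $DF$ are unaffected by such changes of coordinates.

In a chart centered at the point $F_0$, we can write $F=s\psi$ with $\psi$ smooth. At $s=0$,
\begin{equation}\label{eq:euler}
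\partial_sF=\psi_0,\qquad DF(v,c)=d\psi_0(v)+c\,\psi_0.
\end{equation}
Non-degeneracy at $s=0$ thus means that $\psi_0$ is an immersion nowhere tangent to the radial vector field.

The \emph{oriented blowup} $\widetilde\Lambda$ of an $n$-manifold $\Lambda$ at a finite set replaces each point of the set by a boundary sphere, so that polar coordinates $(p,y)\in N\times[0,\epsilon)$ become a collar.

\begin{lemma}\label{lem:lift}
Let $\Lambda$ be a closed connected $n$-manifold. Let $F:N\times I\to\Lambda$ be a non-degenerate pinched map that is injective on $N\times(0,1)$, with $F_0\ne F_1$. Then $F$ lifts to a diffeomorphism onto the blowup $\widetilde\Lambda$ at the points $F_0,F_1$.
\end{lemma}

\begin{proof}
Near $s=0$ the lift is
\begin{equation}\label{eq:lift}
\big(\psi/|\psi|,\;s|\psi|\big),
\end{equation}
which is a local diffeomorphism by~\eqref{eq:euler}. It maps $N\times\{0\}$ onto the boundary sphere, because the image is open and closed. Hence $F(N\times(0,\epsilon))$ contains a punctured neighborhood of $F_0$ for every $\epsilon>0$. By injectivity, $F$ cannot take the value $F_0$ on $N\times(0,1)$. The same holds for $F_1$. So the lift is defined everywhere and is a local diffeomorphism of compact connected manifolds with boundary. It is a covering that is injective on the interior, and thus a diffeomorphism.
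\end{proof}

\subsection{Geodesics}
\begin{dfn}\label{def:geodesic}
A \emph{geodesic} from $\Lambda_0$ to $\Lambda_1$ is a family of maps $\Psi_t:\Lambda_0\to X$, $t\in[0,1]$, satisfying the following conditions for some finite set $S\subset\Lambda_0$. Blowups are taken at $S$.
\begin{enumerate}[(a)]
\item\label{it:ends} $\Psi_0$ is the inclusion, each $\Psi_t$ fixes the points of $S$, and $\Psi_1$ maps onto $\Lambda_1$ and lifts to a diffeomorphism $\widetilde\Lambda_0\to\widetilde\Lambda_1$.
\item\label{it:positive} The induced map $\Psi:\widetilde\Lambda_0\times[0,1]\to X$ is smooth. Away from $S$, each $\Psi_t$ is a positive Lagrangian immersion. In polar coordinates at a point of $S$, it is non-degenerate, and the image of $D\Psi_t$ is positive also at $y=0$.
\item\label{it:equation} There is a smooth function $h$ on $\widetilde\Lambda_0$, the \emph{Hamiltonian}, such that
\begin{equation}\label{eq:geodesic}
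\Psi^*\omega=dt\wedge dh,\qquad i_{\partial_t}\Psi^*\beta=0.
\end{equation}
\end{enumerate}
\end{dfn}

This is the definition of~\cite[Section~3.2]{SY}, with a path of Lagrangians represented by its horizontal lifting that starts at the inclusion. The normalization of $\Psi_0$ removes the freedom to reparameterize. By~\eqref{eq:euler} and~\eqref{eq:lift}, conditions~\ref{it:ends} and~\ref{it:positive} say that $\Psi_1$ is a cone-diffeomorphism onto $\Lambda_1$ and each $\Psi_t$ is a positive cone-immersion, in the terminology used there. By~\eqref{eq:geodesic}, $h$ is constant on each boundary sphere, so it descends to a continuous function on $\Lambda_0$.

\section{Geodesics and regular families of cylinders}\label{sec:relation}
From now on, $\Lambda_0$ and $\Lambda_1$ meet transversally at exactly two points. We show that a geodesic is the same thing as a suitably parameterized regular family of cylinders.

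\begin{dfn}\label{def:regular}
A \emph{regular family} is a non-degenerate pinched map $\Phi:Z\times I\to X$ with the following properties.
\begin{enumerate}[(a)]
\item $\Phi_0$ and $\Phi_1$ are the two points of $\Lambda_0\cap\Lambda_1$.
\item $\Phi_s$ is a cylinder for $0<s<1$.
\item $\Phi$ is injective on $N_i\times(0,1)$ for $i=0,1$.
\end{enumerate}
It is \emph{adapted} if, for a smooth nowhere zero function $A$ on $I$,
\begin{equation}\label{eq:adapted}
\Phi^*\omega=Ar\,dt\wedge ds,\qquad i_{\partial_t}\Phi^*\beta=0.
\end{equation}
A connected component of $\SLC(\Lambda_0,\Lambda_1)$ is \emph{regular} if it equals $\{[\Phi_s]\mid0<s<1\}$ for a regular family $\Phi$.
\end{dfn}

Remark~\ref{rem:compare} checks that regular families are the regular parameterizations of~\cite{SY}.

\begin{prop}\label{prop:forward}
For any geodesic $\Psi$ we may take $S=\Lambda_0\cap\Lambda_1$. There is an identification $\widetilde\Lambda_0\cong N\times I$ under which the level sets of $h$ are the spheres $N\times\{s\}$ and $\Phi(p,t,s)=\Psi_t(p,s)$ is an adapted regular family.
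\end{prop}

\begin{proof}
At a critical point of $h$ outside $S$, equation~\eqref{eq:geodesic} and Lemma~\ref{lem:linear}\ref{it:zero} give $\partial_t\Psi=0$ for all $t$. So critical points, like points of $S$, are stationary and lie in $\Lambda_0\cap\Lambda_1$. It follows that $h$ is not constant, that the two intersection points are its minimum $q_0$ and its maximum $q_1$, and that there are no other critical points or points of $S$. We enlarge $S$ to $\{q_0,q_1\}$ and normalize $h(q_0)=0$.

Use polar coordinates $(p,y)$ at $q_0$, and write $\Psi=y\psi$ in a chart of $X$. By~\eqref{eq:geodesic}, $\partial_yh=y\,\omega(\partial_t\psi,\partial_y\Psi)$. Hence $h=y^2k$ with $k\ge0$ smooth, and~\eqref{eq:geodesic} gives
\[
\omega\big(\partial_t\psi,\,D\Psi_t(v,c)\big)=dk(v)+c\,(2k+y\,\partial_yk),\qquad v\in TN.
\]
Suppose $k(p,0)=0$. Then $p$ minimizes $k(\cdot,0)$, so the right side vanishes at $(p,0)$. By the second equation of~\eqref{eq:geodesic} and continuity, $i_{\partial_t\psi}\beta$ also vanishes on the image of $D\Psi_t$. Lemma~\ref{lem:linear}\ref{it:zero} shows that the non-zero vector $\psi$ at $(p,0)$ is independent of $t$. It is then tangent to both $\Lambda_0$ and $\Lambda_1$, contrary to transversality. So $k>0$ along $y=0$, and $\sqrt h=y\sqrt k$ is smooth with non-zero differential there. The same argument applies to $\sqrt{h(q_1)-h}$ at $q_1$.

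Consequently, the equation
\[
h=h(q_1)\sin^2(\pi s/2)
\]
defines a smooth function $s:\widetilde\Lambda_0\to I$ without critical points. Its normalized gradient flow identifies $\widetilde\Lambda_0$ with $N\times I$. Now~\eqref{eq:geodesic} becomes~\eqref{eq:adapted}, where $A=h'(s)/r$ is smooth and positive on $I$. In particular, $\Phi_s^*\omega$ and $\Phi_s^*\beta$ vanish. By Definition~\ref{def:geodesic}\ref{it:positive}, $D\Phi$ maps $TN\oplus\R$ isomorphically onto a Lagrangian subspace. This subspace does not contain $D\Phi(\partial_t)$, since $\omega(D\Phi(\partial_t),\partial_s\Phi)=A\ne0$. So $\Phi$ is non-degenerate. The conditions at $t=0,1$ follow from Definition~\ref{def:geodesic}\ref{it:ends}.
\end{proof}

The cylindrical transform of $\Psi$ is thus $\{[\Phi_s]\mid0<s<1\}$.

\begin{prop}\label{prop:backward}
For every regular family $\Phi$ there is a geodesic with cylindrical transform $\{[\Phi_s]\mid0<s<1\}$.
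\end{prop}

\begin{proof}
The subspaces $P=D\Phi(TZ)$ are imaginary special Lagrangian for $0<s<1$, and by continuity for all $s\in I$. Define one-forms on $Z$ by
\[
\gamma_s(v)=\omega\big(D\Phi(v),\partial_s\Phi\big),\qquad\text{so that}\qquad\Phi^*\omega=r\,\gamma_s\wedge ds.
\]
Each $\gamma_s$ is closed because $\omega$ is closed. It pulls back to zero on $N_i$ because $\Lambda_i$ is Lagrangian. It has no zeros because $\partial_s\Phi\notin P$. Put $A(s)=m(\gamma_s)$. If $A(s)$ were zero, the primitive~\eqref{eq:primitive} of $\gamma_s$ would vanish on $\partial Z$ and have an interior critical point. So $A$ is nowhere zero, and
\[
\gamma_s=A(s)\,d\tau_s,\qquad\tau_s|_{N_i}=i,
\]
where $\tau_s$ has no critical points and is smooth in $s\in I$.

Let $K=D\Phi(\ker\gamma_s)$. The image of $D\Phi$ has dimension $n+1$ and is $\omega$-orthogonal to $K$, so it equals $K^\omega$. By Lemma~\ref{lem:linear}\ref{it:line}, $P=K\oplus\ell$. Hence there is a unique vector field $Y_s$ on $Z$, smooth in $s\in I$, with
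\[
D\Phi(Y_s)\in\ell,\qquad d\tau_s(Y_s)=1.
\]
Flowing from $(p,0)$ along $Y_s$ for time $t$ defines a diffeomorphism of $Z$. After composing $\Phi_s$ with it, we have $\tau_s=t$ and $Y_s=\partial_t$. Then~\eqref{eq:adapted} holds, since $\ell$ is the kernel of $\beta$ on the image of $D\Phi$.

By Lemma~\ref{lem:lift}, the restriction of $\Phi$ to $N_i\times I$ identifies $N\times I$ with $\widetilde\Lambda_i$. Use the identification for $i=0$ to define
\[
\Psi_t(p,s)=\Phi(p,t,s),\qquad h=\int_0^sAr\,ds.
\]
Conditions~\ref{it:ends} and~\ref{it:equation} of Definition~\ref{def:geodesic} hold. The image of $D\Psi_t$ is a hyperplane of $K^\omega$ that contains $K$ and differs from $P$. It is positive Lagrangian by Lemma~\ref{lem:linear}\ref{it:line}, which gives condition~\ref{it:positive}. As $h$ is strictly monotone in $s$, the cylindrical transform is as claimed.
\end{proof}

\begin{lemma}\label{lem:determined}
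A geodesic is determined by its cylindrical transform.
\end{lemma}

\begin{proof}
Let $\Phi$ be as in Proposition~\ref{prop:forward}. Fix $0<s<1$ and give $Z$ the metric $\Phi_s^*g$. Cartan's formula, Lemma~\ref{lem:linear}\ref{it:star} and~\eqref{eq:adapted} give
\[
0=\partial_s\Phi_s^*\beta=d\,\Phi_s^*(i_{\partial_s\Phi}\beta)=-Ar\,d\big((\rho\circ\Phi_s)*dt\big).
\]
By uniqueness in (D), the cylinder determines the function $t$ on it. By~\eqref{eq:adapted} and Lemma~\ref{lem:linear}\ref{it:line}, $\partial_t$ is perpendicular to the level sets of $t$, so $\partial_t=\nabla t/|\nabla t|^2$. Hence the cylinders determine the parameterized curves $t\mapsto\Phi(p,t,s)$. These are the curves $t\mapsto\Psi_t(x)$ for $x\in\Lambda_0\setminus\Lambda_1$.
\end{proof}

\section{Deformation of regular families}\label{sec:deformation}
In this section $\Lambda_0$ and $\Lambda_1$ stay fixed while the forms vary. Proposition~\ref{prop:deform} deforms an entire regular family. Proposition~\ref{prop:unique} shows that the deformed family accounts for all nearby cylinders.

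Fix an adapted regular family $\Phi$. We consider pairs $\eta=(\omega',\beta')$ of smooth forms on $X$, where $\omega'$ is a closed two-form vanishing on $\Lambda_0$ and $\Lambda_1$, and $\beta'$ is an $n$-form. Pairs are measured in the $C^{1,\alpha}$ norm on a compact neighborhood of the image of $\Phi$. Replacing $\eta_0=(\omega,\beta)$ by $\eta$ in the definitions gives the notions of \emph{$\eta$-cylinder} and \emph{$\eta$-regular family}. Norms of maps into $X$ refer to an embedding of $X$ in a Euclidean space.

\begin{prop}\label{prop:deform}
For $\eta$ near $\eta_0$ there is an $\eta$-regular family $\Phi^\eta$, with $\Phi^{\eta_0}=\Phi$, such that $\eta\mapsto\Phi^\eta$ is continuous into $C^1(I,C^{1,\alpha}(Z,X))$.
\end{prop}

\begin{proof}
\textbf{Step 1:} \emph{The equation.}
Over $Z\times I$, consider the bundle map $\Phi^*TX\to T^*Z$ given by $w\mapsto\omega(w,D\Phi(\cdot))$. It is surjective with kernel $D\Phi(TZ)$, and it sends $\partial_s\Phi$ to $-A\,dt$. Choose a smooth right inverse $\nu$ with $\nu(dt)=-\partial_s\Phi/A$. Then $\nu(dt)$ is tangent to $\Lambda_i$ over $N_i$.

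Choose metrics $g_i$ on $X$ for which $\Lambda_i$ is totally geodesic, and let $\exp^t$ be the exponential map of $(1-t)g_0+tg_1$. On a small rotation invariant closed disk bundle $B\subset T^*Z$, define
\[
E:B\times I\to X,\qquad E(\xi,s)=\exp^t_{\Phi(z,s)}\big(r\,\nu(\xi)\big),\quad\xi\in T_z^*Z,\ z=(p,t).
\]
This map is pinched and equals $\Phi$ on the zero section. It sends the conormal bundle of $N_i$, which is spanned by $dt$, into $\Lambda_i$. Regard $a$ in a small ball of $\cA$ as a map $Z\to B$, and put
\begin{equation}\label{eq:F}
\cF^\eta(a,s)=\Big(a^*\big(r^{-2}E_s^*\omega'\big),\ a^*\big(r^{-n}E_s^*\beta'\big),\ m(a)\Big).
\end{equation}
Because $E$ is pinched, the two forms being pulled back by $a$ are smooth on $B\times I$. So $\cF^\eta$ is a smooth function of $(a,s)$, including at $s=0,1$.

We claim that $\cF^\eta$ takes values in $\cB\oplus\cC\oplus\R$. Let $G(z,\sigma)=E(a(z),\sigma)$, and let $\mu$ be a smooth closed $(n-2)$-form on $Z$. Then $G^*\omega'\wedge\mu$ is the pull-back of a smooth closed form on $X\times Z$ by a $C^1$ map. Its integral over the boundary of $Z\times[0,s]$ is therefore zero. Since $G^*\omega'$ vanishes on $Z\times\{0\}$ and on $\partial Z\times[0,s]$, we get $\int_Za^*E_s^*\omega'\wedge\mu=0$. This proves the claim for $0<s<1$, and it follows for $s=0,1$ by continuity.

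\textbf{Step 2:} \emph{The linearization.}
We have $\cF^{\eta_0}(0,s)=0$. The variation of $E_s\circ a$ at zero in the direction $a$ is the vector field $w=r\nu(a)$. By the choice of $\nu$ and Lemma~\ref{lem:linear}\ref{it:star},
\[
r^{-2}\Phi_s^*(i_w\omega)=a,\qquad r^{-n}\Phi_s^*(i_w\beta)=(\rho\circ\Phi_s)*_sa.
\]
Here $*_s$ is the Hodge star of $r^{-2}\Phi_s^*g$, which is a smooth family of metrics for $s\in I$ by non-degeneracy. By Cartan's formula, the derivative of $\cF^{\eta_0}(\cdot,s)$ at zero is
\[
L_sa=\big(da,\ d((\rho\circ\Phi_s)*_sa),\ m(a)\big).
\]
This holds for $0<s<1$, and hence for all $s\in I$. By Lemma~\ref{lem:iso} and the compactness of $I$, the inverses $L_s^{-1}$ exist and are uniformly bounded.

\textbf{Step 3:} \emph{The solution.}
Locally, the first two components of~\eqref{eq:F} are sums of terms $\kappa(E(a,s))\,Q(z,s,a,\nabla a)$, where $\kappa$ is a coefficient of $\omega'$ or $\beta'$, and $Q$ is smooth and independent of $\eta$. Differentiating once in $(a,s)$ puts at most one derivative on $\kappa$. Therefore
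\begin{equation}\label{eq:estimate}
\|\cF^\eta-\cF^{\eta'}\|_{C^1}\le C\,\|\eta-\eta'\|_{C^{1,\alpha}},
\end{equation}
where the left side is the $C^1$ norm of a Banach space valued function of $(a,s)$. So there is $\epsilon>0$ such that, for all $\eta$ near $\eta_0$ and all $s\in I$, the map
\[
a\mapsto a-L_s^{-1}\cF^\eta(a,s)
\]
has derivative of norm at most $1/2$ on the ball $\|a\|\le\epsilon$, and moves the origin by less than $\epsilon/2$. Thus $\cF^\eta(\cdot,s)$ is injective on this ball and has invertible derivative. By the contraction principle it has a unique zero $a^\eta_s$ there, which lies in the interior. This zero is smooth in $s$, with
\[
\partial_sa^\eta_s=-(\partial_a\cF^\eta)^{-1}\partial_s\cF^\eta.
\]
By this formula and~\eqref{eq:estimate}, $\eta\mapsto a^\eta$ is continuous into $C^1(I,\cA)$. Also $a^{\eta_0}=0$.

\textbf{Step 4:} \emph{The solution $a=a^\eta$ is smooth on $Z\times I$.}
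The group $SO(n)$ acts on $Z$ and $B$ by rotating $N$, and it preserves $m$. The map
\[
(b,s,R)\mapsto R^*\cF^\eta\big((R^{-1})^*b,s\big),\qquad R\in SO(n),
\]
is given by~\eqref{eq:F} with $E_s\circ R$ in place of $E_s$. It is therefore smooth in all three variables. Its unique zero in the ball is $b=R^*a_s$, so the implicit function theorem shows that $(s,R)\mapsto R^*a_s\in\cA$ is smooth. Since $SO(n)$ is transitive on $N$, all derivatives of $a$ in $(p,s)$ exist and are $C^1$ on $Z\times I$.

Now contract the first two equations of $\cF^\eta=0$ with $\partial_t$. This gives $n$ scalar equations that are affine in $\partial_ta$, with coefficients smooth in $(z,s,a,\partial_pa)$. For $\eta=\eta_0$ and $a=0$, their linear part is
\[
\xi\mapsto\big(dt\wedge\xi,\ (\rho\circ\Phi_s)\,dt\wedge*_s\xi\big),
\]
which is injective. So for $\eta$ near $\eta_0$ they express $\partial_ta$ as a smooth function of $(z,s,a,\partial_pa)$. Consequently, if all $(p,s)$-derivatives of $a$ are $C^k$, then they are all $C^{k+1}$. By induction, $a$ is smooth.

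\textbf{Step 5:} \emph{The family $\Phi^\eta_s=E_s\circ a^\eta_s$ is $\eta$-regular.}
It is smooth and pinched at the same points as $\Phi$, and it depends continuously on $\eta$ as required. Each $\Phi^\eta_s$ maps $N_i$ to $\Lambda_i$ and pulls back $\omega'$ and $\beta'$ to zero. Writing $Ta_s$ for the tangent map of $a_s:Z\to B$, we have
\[
D\Phi^\eta(v,c)=DE\big(Ta_s(v)+cr\,\partial_sa_s,\ c\big).
\]
As $\eta\to\eta_0$, we have $a^\eta\to0$ in $C^1(Z\times I)$. So $D\Phi^\eta\to D\Phi$ uniformly, and $\Phi^\eta$ is non-degenerate for $\eta$ near $\eta_0$.

Near $s=0$ we can write $E=s\widehat E$ in a chart, with $\widehat E$ smooth. Then $\Phi^\eta/s=\widehat E(a^\eta,s)$ converges to $\Phi/s$ in $C^1$, and similarly near $s=1$. By~\eqref{eq:lift}, the restriction of $\Phi^\eta$ to $N_i\times I$ lifts to a boundary preserving map into $\widetilde\Lambda_i$ that is $C^1$-close to the lift of $\Phi$. The latter is a diffeomorphism by Lemma~\ref{lem:lift}, hence so is the former. In particular, $\Phi^\eta$ is injective on $N_i\times(0,1)$.
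\end{proof}

\begin{prop}\label{prop:unique}
Let $0<s_0<1$ and $\delta>0$. There is a $C^{1,\alpha}$-open neighborhood $\cV$ of $\Phi_{s_0}$ in $C^\infty(Z,X)$ such that, for $\eta$ near $\eta_0$, every $\eta$-cylinder in $\cV$ is equivalent to $\Phi^\eta_s$ for some $s$ with $|s-s_0|\le\delta$.
\end{prop}

\begin{proof}
Consider smooth maps $f$ that are $C^{1,\alpha}$-close to $\Phi_{s_0}$ and send $N_i$ into $\Lambda_i$. We first write them as graphs. Extend $E_{s_0}$ smoothly a little beyond $t=0,1$. It is a local diffeomorphism along the zero section, because the image of $\nu$ is complementary to $D\Phi(TZ)$. So $f=E_{s_0}\circ\widetilde f$ for a unique map $\widetilde f$ that is $C^{1,\alpha}$-close to the zero section. The conormal bundle of $N_i$ has dimension $n$, so $E_{s_0}$ identifies it locally with $\Lambda_i$. Hence $\widetilde f(N_i)$ lies in this bundle. The projection $\zeta$ of $\widetilde f$ to the base thus preserves each $N_i$. Being $C^1$-close to the identity, it is a diffeomorphism of $Z$. We obtain
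\[
f=E_{s_0}\circ a_f\circ\zeta,\qquad a_f=\widetilde f\circ\zeta^{-1}\in\cA,\qquad\|a_f\|<\epsilon.
\]
The number $m(f):=m(a_f)$ depends continuously on $f$. If $f$ is an $\eta$-cylinder, then $\cF^\eta(a_f,s_0)=(0,0,m(f))$. By the injectivity in Step~3 above, two such $\eta$-cylinders with the same value of $m$ are equivalent.

Decrease $\delta$ so that the preceding applies to $\Phi_s$ for $|s-s_0|\le\delta$. These cylinders have disjoint boundaries in $\Lambda_0$, so they are inequivalent. Thus the continuous function $s\mapsto m(\Phi_s)$ is injective. It vanishes at $s_0$, so it has opposite signs at $s_0\pm\delta$. By the intermediate value theorem, there is $c>0$ such that the numbers $m(\Phi^\eta_s)$, $|s-s_0|\le\delta$, cover $(-c,c)$ for all $\eta$ near $\eta_0$. Choose $\cV$ so small that $|m(f)|<c$ for the maps $f\in\cV$ under consideration.
\end{proof}

\begin{cor}\label{cor:component}
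The map $s\mapsto[\Phi_s]$ is a homeomorphism from $(0,1)$ onto a connected component of $\SLC(\Lambda_0,\Lambda_1)$.
\end{cor}

\begin{proof}
The map is continuous and injective, and it is open by Proposition~\ref{prop:unique} with $\eta=\eta_0$. To see that its image is closed, suppose that reparameterizations $\Phi_{s_j}\circ\zeta_j$ converge to a cylinder $f$. We may assume $s_j\to s$, and $0<s<1$ because $f$ is not constant. Since $\Phi_s$ and $f$ are immersions, the maps $\zeta_j^{\pm1}$ are uniformly Lipschitz. A subsequence of $\zeta_j$ converges to a homeomorphism $\zeta$ preserving each $N_i$, with $f=\Phi_s\circ\zeta$. As $f$ and $\Phi_s$ are local embeddings, $\zeta$ is a diffeomorphism. So $[f]=[\Phi_s]$.
\end{proof}

By Propositions~\ref{prop:forward} and~\ref{prop:backward}, the cylinders of any regular family, adapted or not, therefore form a connected component.

\begin{rem}\label{rem:compare}
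By~\eqref{eq:euler}, a regular parameterization in the sense of~\cite[Definitions~4.17 and~5.14]{SY} is a regular family. Those definitions impose two further conditions, which every regular family satisfies. One is that $\partial_s\Phi$ embed each $N_i$ at $s=0,1$. This follows from Lemma~\ref{lem:lift} and~\eqref{eq:lift}. The other is that the injective curve $s\mapsto[\Phi_s]$ be a diffeomorphism onto its component, for the smooth structure constructed there. In that structure the velocity of the curve is the one-form $\Phi_s^*(i_{\partial_s\Phi}\omega)=-r\gamma_s$, which is not zero.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:correspondence}]
The transform of a geodesic is a regular component by Proposition~\ref{prop:forward} and Corollary~\ref{cor:component}. Proposition~\ref{prop:backward} gives surjectivity and Lemma~\ref{lem:determined} gives injectivity.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ambient}]
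The spheres remain positive. Apply Proposition~\ref{prop:forward}, then Proposition~\ref{prop:deform} with $\eta=(\omega',\real\Omega')$, and then Proposition~\ref{prop:backward} for the new structure.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}
We recall the topologies of~\cite[Definition~6.6]{SY} and check that the continuity in Proposition~\ref{prop:deform} controls the strong one. Theorem~\ref{thm:perturbation} then follows by moving the perturbed endpoint back to $\Lambda_1$.

\begin{dfn}\label{def:topologies}
Let $\cV\subset C^\infty(Z,X)$ and $\cU\subset C^\infty(Z,TX)$ be $C^{1,\alpha}$-open. Let $\cX_\cV\subset\mathfrak G_\cO$ consist of the geodesics having at least one cylinder with a representative in $\cV$. These sets generate the \emph{weak} topology. The \emph{strong} topology is generated by the sets $\cT_{\cU,\cV}$ of geodesics with the following two properties.
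\begin{enumerate}[(a)]
\item\label{it:V} Every cylinder of the transform has a representative in $\cV$, and the constant maps at its two ends lie in $\cV$.
\item\label{it:U} Each end of the transform has a regular parameterization $\Phi'$ with $\partial_s\Phi'|_{s=0}\in\cU$.
\end{enumerate}
Here a regular parameterization of an end is a non-degenerate pinched map $\Phi':Z\times[0,\epsilon)\to X$ such that $s\mapsto[\Phi'_s]$ parameterizes that end.
\end{dfn}

\begin{rem}\label{rem:constants}
The definition in~\cite{SY} does not mention the constant maps, although the families used there to prove continuity include them. They are needed for the following reason. Given a geodesic with $\Lambda_0\cap\Lambda_1=\{q_0,q_1\}$, the open set
\[
\cV=\big\{f\ \big|\ \operatorname{dist}(f(Z),\{q_0,q_1\})<C\operatorname{diam}f(Z)\big\}
\]
contains all its cylinders when $C$ is large. It cannot contain all the cylinders of a family that shrinks to a third point. Without the constant maps, continuity would therefore fail along any perturbation that moves an intersection point.
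\end{rem}

\begin{lemma}\label{lem:strong}
Let $\Phi^j$ and $\Phi$ be regular families, each between a pair of spheres in $\cO$. If $\Phi^j\to\Phi$ in $C^1(I,C^{1,\alpha}(Z,X))$, then the associated geodesics converge in the strong topology.
\end{lemma}

\begin{proof}
Suppose the geodesic of $\Phi$ lies in $\cT_{\cU,\cV}$. For each $s_0\in I$ there is a reparameterization $\zeta$ with $\Phi_{s_0}\circ\zeta\in\cV$. Then $\Phi^j_s\circ\zeta\in\cV$ for $s$ near $s_0$ and $j$ large. Since $I$ is compact, $\Phi^j$ satisfies~\ref{it:V} for large $j$.

For~\ref{it:U}, by symmetry it suffices to treat the end $s=0$. Let $\Phi'$ be the given parameterization of this end for $\Phi$. Then $\Phi'_s=\Phi_{\sigma(s)}\circ\zeta_s$, with $\sigma(s)\to0$ as $s\to0$. Writing $\Phi=s\psi$ and $\Phi'=s\psi'$ in a chart, we have
\[
\psi'_s=\lambda_s\,\psi_{\sigma(s)}\circ\zeta_s,\qquad\lambda_s=\sigma(s)/s.
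\]
Comparing supremum norms shows that $\lambda_s$ has a positive limit. Since $\psi_0$ is an immersion, differentiating twice along $Z$ shows that $\zeta_s$ is bounded in $C^2$ as $s\to0$. Hence $\lambda_s\psi_0\circ\zeta_s\to\psi'_0\in\cU$ in $C^2$. We may therefore fix $\lambda>0$ and $\zeta$ with $\lambda\psi_0\circ\zeta\in\cU$. The map $(z,s)\mapsto\Phi^j(\zeta(z),\lambda s)$ is a regular parameterization of the corresponding end for $\Phi^j$. Its $s$-derivative at zero converges to $\lambda\psi_0\circ\zeta$ in $C^{1,\alpha}$, so it lies in $\cU$ for large $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:perturbation}]
Let $\Phi$ be the adapted regular family that Proposition~\ref{prop:forward} associates with the given geodesic. By transversality, $\Lambda_1$ has a tubular neighborhood that meets $\Lambda_0$ in two fibers. A sphere $\Lambda\in\cO$ near $\Lambda_1$ is the graph of a $C^{2,\alpha}$-small smooth section $\xi_\Lambda$. Fix a cutoff function $\chi$, compactly supported in the neighborhood and equal to one on $\Lambda_1$. For $v$ in the fiber over $x\in\Lambda_1$, put
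\[
\varphi_\Lambda(v)=v+\chi(v)\,\xi_\Lambda(x),
\]
and extend by the identity. For $\Lambda$ near $\Lambda_1$, this is a diffeomorphism of $X$ that preserves $\Lambda_0$ and carries $\Lambda_1$ to $\Lambda$. In particular, $\Lambda$ meets $\Lambda_0$ transversally at two points. The pair
\[
\eta(\Lambda)=(\varphi_\Lambda^*\omega,\ \varphi_\Lambda^*\beta)
\]
is of the kind considered in Section~\ref{sec:deformation}. It depends continuously on $\Lambda$, from $C^{2,\alpha}$ to $C^{1,\alpha}$, and $\eta(\Lambda_1)=\eta_0$. By Proposition~\ref{prop:deform},
\[
\Phi^\Lambda=\varphi_\Lambda\circ\Phi^{\eta(\Lambda)}
\]
is a regular family between $\Lambda_0$ and $\Lambda$. Proposition~\ref{prop:backward} turns it into a geodesic $\Psi^\Lambda$ from $\Lambda_0$ to $\Lambda$.

To prove continuity, let $\Lambda'\to\Lambda$ and write
\[
\Phi^{\Lambda'}-\Phi^\Lambda=(\varphi_{\Lambda'}-\varphi_\Lambda)\circ\Phi^{\eta(\Lambda')}+\big(\varphi_\Lambda\circ\Phi^{\eta(\Lambda')}-\varphi_\Lambda\circ\Phi^{\eta(\Lambda)}\big).
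\]
In $C^1(I,C^{1,\alpha})$, the first term is bounded by $C\|\varphi_{\Lambda'}-\varphi_\Lambda\|_{C^{2,\alpha}}$, and the second tends to zero because $\varphi_\Lambda$ is smooth. By Lemma~\ref{lem:strong}, $\Lambda\mapsto\Psi^\Lambda$ is continuous in the strong topology.

Finally, let $\cV$ be given by Proposition~\ref{prop:unique} for $s_0=1/2$ and $\delta=1/4$. Choose an open neighborhood $\cV'$ of $\Phi_{1/2}$, and then an open neighborhood $\cY$ of $\Lambda_1$, so small that for $\Lambda\in\cY$ both Propositions~\ref{prop:deform} and~\ref{prop:unique} apply to $\eta(\Lambda)$, and
\[
\Phi^\Lambda_{1/2}\in\cV',\qquad\varphi_\Lambda^{-1}\circ f\in\cV\quad\text{for all }f\in\cV'.
\]
Set $\cX=\cX_{\cV'}$. It contains the given geodesic and every $\Psi^\Lambda$ with $\Lambda\in\cY$. Any geodesic in $\cX$ from $\Lambda_0$ to $\Lambda$ has a cylinder $f\in\cV'$. Then $\varphi_\Lambda^{-1}\circ f$ is an $\eta(\Lambda)$-cylinder in $\cV$, so $[f]=[\Phi^\Lambda_s]$ for some $s$. The transform of this geodesic thus meets that of $\Psi^\Lambda$. By Theorem~\ref{thm:correspondence}, the two transforms are the same component of $\SLC(\Lambda_0,\Lambda)$, and the two geodesics are equal.
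\end{proof}

\end{document}
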